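\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsfonts,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\BDiff}{\mathrm{BDiff}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hq}{/\!\!/}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\cd}{cd}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1.}}

\title[Boundary bundles of $3$-manifolds]{Boundary bundles of $3$-manifolds and obstructions to extending group actions}
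\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every compact orientable $3$-manifold $M$, we determine which bundles with structure group $\Diff_0(\partial M)$ bound an $M$-bundle with structure group $\Diff_0(M)$. This gives the whole kernel of restriction on the cohomology of classifying spaces, in which Mann and Nariman had found one class for torus boundary, and solves their problem on the Pontryagin class for sphere boundary. When extensions need not be isotopic to the identity, we determine the rational kernel up to nilpotents. We also give a finitely generated subgroup of $\Diff_0(T^2)$ whose action extends to no compact orientable $3$-manifold, even by homeomorphisms.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a compact, connected, oriented $3$-manifold with nonempty boundary. Ghys \cite{Ghys} asked when the restriction map $r\colon\Diff_0(M)\to\Diff_0(\partial M)$ between identity components has a section that is a homomorphism. Mann and Nariman \cite{MN1} studied the corresponding problem for actions of arbitrary discrete groups by means of the map
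\[
r^*\colon H^*(\BDiff_0(\partial M))\to H^*(\BDiff_0(M)).
\]
If an action on $\partial M$ extends to a homomorphism into $\Homeo_0(M)$, then every class in $\ker r^*$ pulls back to zero under it. This raises the following question.

\begin{quest}
What is the kernel of $r^*$? More precisely, which $\partial M$-bundles bound $M$-bundles?
\end{quest}

The main theorem of \cite{MN1} says that $r^*$ has a nonzero rational kernel in degree $2$ if $\partial M\cong T^2$ and $M$ is not a solid torus. For $\partial M\cong S^2$, the same paper shows that $r^*p_1=0$ when $M$ is a punctured hyperbolic or Haken manifold, and asks when this happens in general \cite[Problem 5.1]{MN1}.

We answer the question for all $M$. If $M$ is irreducible, it is known that $\Diff_0(M)$ has the homotopy type of a compact subgroup $A_M$ (Theorem \ref{thm:known}), so a bundle bounds exactly when it is induced from $A_M$. The problem lies in the reducible case. Write
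\[
M=P_1\#\cdots\#P_n\#(S^1\times S^2)^{\#g},
\]
with each $P_i$ irreducible and different from $S^3$. Each boundary sphere contributes a summand $D^3$, so $\partial M=\coprod\partial P_i$. Call $P_i$ \emph{rigid} if it is not a ball, a solid torus or a lens space. We identify each solid torus summand with $D^2\times S^1$, and write $S(V)$ for the sphere bundle of a vector bundle $V$.

\begin{thm}\label{main}
Let $M$ be reducible, and let $\xi$ be a $\partial M$-bundle with structure group $\Diff_0(\partial M)$ over a CW complex $B$. Then $\xi$ is the boundary of an $M$-bundle with structure group $\Diff_0(M)$ if and only if there is an oriented rank $3$ vector bundle $V$ over $B$ with the following properties.
\begin{enumerate}
\item The part of $\xi$ belonging to each boundary sphere is $S(V)$.
\item The part belonging to each solid torus summand $P_i$ is $S(L_i)\times S^1$, for an oriented plane bundle $L_i$ with $L_i\oplus\bR\cong V$.
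\item All other parts of $\xi$ are trivial.
\item If $M$ has a rigid summand, then $V$ is trivial.
\item If $M$ is neither $S^2\times I$ nor $\RP^3\setminus\Int D^3$, then $V$ has a nowhere vanishing section.
\end{enumerate}
\end{thm}

This determines $\ker r^*$ in all degrees and for all coefficients. Corollary \ref{cor:rational} lists rational generators. For torus boundary, $H^*(\BDiff_0(T^2);\bZ)$ is the polynomial ring on $H^1(T^2;\bZ)$, placed in degree $2$, and the theorem of Mann and Nariman sharpens as follows.

\begin{cor}\label{cor:torus}
Let $\partial M\cong T^2$. For a suitable basis $x,y$ of $H^1(\partial M;\bZ)$, the kernel of $r^*$ on $\bZ[x,y]$ is
\[
\begin{array}{ll}
0 & \text{if $M$ is a solid torus,}\\
(x) & \text{if $M$ is any other manifold with a nontrivial circle action,}\\
(x,y^2) & \text{if there is no such action and $\partial M$ is compressible,}\\
(x,y) & \text{if there is no such action and $\partial M$ is incompressible.}
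\end{array}
\]
In the second case $x$ vanishes on the orbits in $\partial M$, and in the third it vanishes on the meridian.
\end{cor}

For sphere boundary we obtain the solution of their problem.

\begin{cor}\label{cor:sphere}
Let $M=N\setminus\Int D^3$ with $N$ closed. If $N$ is $S^3$ or a connected sum of lens spaces and copies of $S^1\times S^2$, then $r^*$ is injective on $\bQ[p_1]$. For every other $N$, the map $\BDiff_0(M)\to\B\SO(3)$ is nullhomotopic, so $r^*p_1=0$.
\end{cor}

The argument of \cite{MN1} uses semi-simplicial spaces of sphere systems. It was inspired by Hatcher's proposal \cite{Hdraft} of a ``wrong-way map'' from $\BDiff(M)$ to the classifying spaces of the summands. Boyd, Bregman and Steinebrunner \cite{BBS2} have recently constructed such a map of classifying spaces, also from sphere systems. Our proof does not use their map. It rests on the fact that for homeomorphisms there is a wrong-way map of the groups themselves.

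\begin{thm}\label{thm:wrongway}
There is a continuous homomorphism
\[
w\colon\Homeo(M)\to\Homeo(P_1\sqcup\dots\sqcup P_n)
\]
such that $w(f)=f$ on $\partial M$. Here $M$ may also be closed.
\end{thm}

Thus an action on a connected surface that extends by homeomorphisms to some orientable $3$-manifold also extends to an irreducible one. To define $w$, we lift to the cover of $M$ with group $\pi_1P_i$ and fill in its ends, which produces $P_i$. Compactifying covers of $3$-manifolds by their ends is classical. Actions of $\Homeo_0(M)$ obtained by lifting to covers play a central role in the work of Chen and Mann \cite{CM}.

For the bordism of group actions one must allow extensions that are not isotopic to the identity. Put
\[
\cG(M)=\{f\in\Diff(M): f|_{\partial M}\in\Diff_0(\partial M)\},
\]
and let $J(M)\subset I(M)\subset H^*(\BDiff_0(\partial M);\bQ)$ be the kernels of the maps to the cohomology of $\B\cG(M)$ and of $\BDiff_0(M)$, respectively.

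\begin{thm}\label{thm:nilpotent}
For every $M$ there is an integer $\nu$ with $I(M)^\nu\subset J(M)$. A class in $H^*(\BDiff_0(\partial M);\bQ)$ of positive degree becomes nilpotent on $\B\cG(M)$ if and only if it pulls back to zero in $H^*(\B S^1;\bQ)$ under every smooth circle action on $M$.
\end{thm}

No single $\nu$ works for all $M$ (Remark \ref{rem:exponent}). In a second paper, Mann and Nariman proved the next statement for irreducible $M$ and product actions, and asked whether irreducibility can be dropped \cite[Theorem 1.4 and Remark 1.5]{MN2}.

\begin{cor}\label{cor:independent}
Let $\rho\colon\Gamma\to\Homeo_0(T^2)$ be an action for which $\rho^*\colon\bQ[x,y]\to H^*(\Gamma;\bQ)$ is injective. If $\rho$ extends to an action by homeomorphisms on $M$, with $\partial M=T^2$, then $M$ is a solid torus.
\end{cor}

They also found a finitely generated subgroup of $\Diff_0(T^2)$ with no $C^1$ extension to any $M$, and with no $C^0$ extension unless $M$ is a solid torus \cite[\S2]{MN2}. Their group does extend to a solid torus by homeomorphisms. A dynamical argument removes this last exception.

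\begin{thm}\label{thm:fg}
There is a finitely generated subgroup of $\Diff_0(T^2)$ whose action does not extend to an action by homeomorphisms on any compact orientable $3$-manifold with boundary $T^2$.
\end{thm}

\paragraph{Further questions}
We determine $J(M)$ only up to radical. Remark \ref{rem:exponent} shows that the exact answer involves the cohomology of mapping class groups of surfaces.

\begin{problem}
Compute $J(M)$ when $\partial M\cong T^2$.
\end{problem}

We also leave open the question of \cite{MN1} whether Theorem \ref{thm:fg} has an analogue in higher genus. By Theorem \ref{thm:wrongway}, it would suffice to rule out irreducible manifolds.

\section{Background and the irreducible case}

We use geometrization, including the Poincar\'e conjecture, and the basic theory of $3$-manifolds in \cite{Hempel}. Homotopy quotients are written $Y\hq G$, and classifying spaces are replaced by CW approximations when needed.

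\subsection{Known results}
For compact manifolds of dimension at most $3$, the inclusion $\Diff\to\Homeo$ is a weak equivalence. Moreover $\Homeo^+(S^3)\simeq\SO(4)$ and $\Homeo^+(\bR^3)\simeq\SO(3)$ \cite{Cerf,H83}. In particular, all our statements about classifying spaces hold equally for homeomorphisms. For a closed orientable surface, $\Diff_0$ is homotopy equivalent to $\SO(3)$, $T^2$ or a point, according as the genus is $0$, $1$ or larger \cite{Smale,EE}.

\begin{thm}\label{thm:known}
Let $P$ be a compact, connected, orientable, irreducible $3$-manifold.
\begin{enumerate}
\item There is a compact connected Lie subgroup $A_P\subset\Diff_0(P)$ whose inclusion is a homotopy equivalence. It is $\SO(3)$ for the ball, $T^2$ for the solid torus, and the identity component of the isometry group if $P$ is spherical. In all other cases $P$ is aspherical, $A_P$ is a possibly trivial torus, and the orbit map $\pi_1A_P\to\pi_1P$ is injective.
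\item The group $\pi_0\Diff(P)$ has finite virtual cohomological dimension.
\item The interior of the universal cover of $P$ is diffeomorphic to $S^3$ or $\bR^3$.
\end{enumerate}
\end{thm}

Part (1) combines work of Hatcher, Ivanov, Gabai, Hong--Kalliongis--McCullough--Rubinstein, McCullough--Soma and Bamler--Kleiner. See \cite{H76,H83}, and \cite[\S4]{BBS1} and \cite{survey} for an account with full references. Part (2) is due to McCullough \cite{McC} for Haken manifolds, and in the other cases the group is finite \cite{BBS1,survey}. Part (3) follows from \cite{Wald} and geometrization. If $\partial P\ne\emptyset$, then $A_P$ is a $2$-torus only for $D^2\times S^1$ and $T^2\times I$.

\subsection{The tangent bundle at a fixed point}
Let a path connected topological group $G$ act continuously on an oriented $3$-manifold $Y$, fixing an interior point $z$. The point $z$ gives a section of $Y\hq G\to\B G$, and hence an oriented microbundle. By Kister's theorem \cite{Kister} and the equivalence $\Homeo^+(\bR^3)\simeq\SO(3)$, this determines an oriented rank $3$ vector bundle $\tau(Y,z)$ over $\B G$, up to isomorphism.

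An equivariant, orientation preserving local homeomorphism $(Y',z')\to(Y,z)$ induces an isomorphism of microbundles, so $\tau(Y',z')\cong\tau(Y,z)$. Note also that $-1$ reverses the orientation of a rank $3$ bundle, so such a bundle is isomorphic to its opposite.

\begin{lem}\label{lem:S3}
If $G$ acts on $S^3$, then $\tau(S^3,z)$ is the same for all fixed points $z$. If there are at least three fixed points, it has a nowhere vanishing section.
\end{lem}

\begin{proof}
The $S^3$-bundle over $\B G$ is fibrewise homeomorphic to $S(W)$ for an oriented Euclidean bundle $W$ of rank $4$. A fixed point gives a section $\sigma$, with $\tau\cong\sigma^\perp$. A second fixed point gives a section $\sigma'$ disjoint from $\sigma$, hence homotopic to $-\sigma$. So $(\sigma')^\perp\cong\sigma^\perp$. If $\sigma''$ comes from a third fixed point, stereographic projection from $\sigma$ turns $\sigma'$ and $\sigma''$ into disjoint sections of $\sigma^\perp$. Their difference never vanishes.
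\end{proof}

\begin{prop}\label{prop:irreducible}
Let $G$ act on a compact irreducible $P$ with an interior fixed point $z$. Put $\tau=\tau(P,z)$, and let $\xi$ be the associated $\partial P$-bundle over $\B G$.
\begin{enumerate}
\item If $P=D^3$, then $\xi\cong S(\tau)$.
\item If $P=D^2\times S^1$, then $\xi\cong S(L)\times S^1$ for an oriented plane bundle $L$ with $L\oplus\bR\cong\tau$.
\item If $P$ is rigid, then $\xi$ and $\tau$ are trivial.
\end{enumerate}
\end{prop}

\begin{proof}
Reduce the structure group of the $P$-bundle to $A=A_P$. The bundle and its section are then classified by a map
\[
\B G\to Z=(\Int P)\hq A.
\]
The bundle $\xi$ is pulled back along $\B G\to Z\to\B A$, and $\tau$ is pulled back from the vertical tangent bundle on $Z$.

For the ball, $\Int P$ retracts equivariantly to the centre, which gives (1). For the solid torus it retracts equivariantly to the core circle. This circle is an orbit whose stabilizer is the group $\SO(2)$ of rotations of $D^2$. So $Z\simeq\B\SO(2)$, which gives (2).

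For (3), note that $\B G$ is simply connected, so it maps to the universal cover $\widetilde Z$.

\noindent{\bf Case 1}: $P$ is aspherical. In the fibration $\Int P\to Z\to\B A$, the boundary map $\pi_2\B A\to\pi_1P$ is injective. So $\widetilde Z$ is contractible, and both bundles are trivial.

\noindent{\bf Case 2}: $P=S^3/\Pi$, where $\Pi\subset\SO(4)$ acts freely and is not cyclic. Then $\Pi$ is not abelian, so it does not lie in a maximal torus. Hence one of its two projections under $\SO(4)\to\SO(3)\times\SO(3)$ is not cyclic, and that projection has finite centralizer. The identity component $C$ of the normalizer of $\Pi$ centralizes $\Pi$. It therefore consists only of left, or only of right, multiplications by unit quaternions, and so preserves a framing of $S^3$. The lifts of elements of $A$ form the group $C\Pi$, so $\widetilde Z\simeq S^3\hq C$. The invariant framing trivializes the vertical tangent bundle on this space.
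\end{proof}

\section{A wrong-way homomorphism}

We begin with two standard facts about ends, with proofs for completeness.

\begin{lem}\label{lem:extend}
Let $Y,Y'$ be compact connected $3$-manifolds, and let $E,E'$ be compact totally disconnected subsets of their interiors. Every homeomorphism $h\colon Y\setminus E\to Y'\setminus E'$ extends uniquely to a homeomorphism $Y\to Y'$. The resulting map $\Homeo(Y\setminus E)\to\Homeo(Y)$ is continuous for the compact-open topologies.
\end{lem}

\begin{proof}
The set $E$ has dimension $0$, so it is nowhere dense and separates no ball \cite[Ch.~IV]{HW}. Let $B_m$ be balls shrinking to $z\in E$. Then $\bigcap_m\overline{h(B_m\setminus E)}$ is a nonempty connected subset of $E'$, hence a point. Thus $h$ extends continuously, and so does $h^{-1}$.

Now let $h_m\to\mathrm{id}$ in $\Homeo(Y\setminus E)$, so that also $h_m^{-1}\to\mathrm{id}$. A point $z\in E$ has arbitrarily small open neighbourhoods $U$ whose frontier $F$ misses $E$. Choose a closed ball $B\subset U$ around $z$. For large $m$, the set $h_m^{-1}(F)$ misses $B$ and $h_m(B)$ meets $U$. Since $B$ is connected, $h_m(B)\subset U$. By compactness the extensions converge uniformly to the identity.
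\end{proof}

A \emph{holed sphere} is $S^3$ with the interiors of finitely many disjoint smooth balls removed. Cut $M$ along spheres into one holed sphere and the manifolds $P_i^\circ=P_i\setminus\Int D^3$. The lifts of these spheres cut the universal cover $\widetilde M$ into \emph{pieces}, arranged in a tree. Put $X=\Int\widetilde M$. By Theorem \ref{thm:known}(3), a piece over $P_i^\circ$ meets $X$ in a copy of $S^3$ or $\bR^3$ with a locally finite family of open balls removed.

\begin{lem}\label{lem:cover}
The manifold $X$ is diffeomorphic to $S^3\setminus\cE$ for a compact totally disconnected set $\cE$.
\end{lem}

\begin{proof}
Given a locally finite family of disjoint balls in $\bR^3$, any compact set lies in a ball whose boundary misses the family. Indeed, take a large round sphere that misses their centres and push it radially off each of them. A compact subset of $X$ lies in a finite subtree of pieces. Applying this observation in each of them, and gluing along the spheres of the subtree, puts it in a holed sphere. So $X$ is exhausted by holed spheres $C_1\subset\Int C_2\subset\cdots$.

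By Alexander's theorem, $C_{m+1}\setminus\Int C_m$ consists of one holed sphere attached to each boundary component of $C_m$. We can therefore embed the $C_m$ in $S^3$ successively, placing each new holed sphere in the corresponding complementary ball, so that the complementary balls of $C_m$ have diameter less than $1/m$. The complement $\cE$ of the union is compact and totally disconnected.
\end{proof}

Let $H_i=\pi_1P_i\subset\pi_1M$ and $N_i=\widetilde M/H_i$. The cover $N_i$ contains a homeomorphic lift of $P_i^\circ$, which we again denote by $P_i^\circ$. We discard all boundary outside this lift, and put
\[
X_i=\Int N_i\cup\partial P_i.
\]

\begin{lem}\label{lem:summand}
There is a homeomorphism $X_i\cong P_i\setminus E_i$ which is the identity on $P_i^\circ$, where $E_i$ is a compact totally disconnected subset of the open ball $P_i\setminus P_i^\circ$. The set $E_i$ is nonempty unless $M\cong P_i$.
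\end{lem}

\begin{proof}
We have $N_i=P_i^\circ\cup W$, glued along one sphere, and $W$ is simply connected by van Kampen's theorem. So $W$ lifts homeomorphically to one side of a sphere in $\widetilde M$. By Lemma \ref{lem:cover} and Alexander's theorem, $W\setminus\partial N_i$ is a closed ball minus a compact totally disconnected subset $E_i$ of its interior. This proves the first claim.

If $E_i$ is empty, then $X_i$ is compact, so $N_i=X_i\cong P_i$. If $\partial P_i\neq\emptyset$, the cover $N_i\to M$ is injective on the boundary, so it has degree one. If $P_i$ is closed, $H_i$ is a nontrivial free factor of finite index, so it is the whole group. In both cases $M\cong P_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wrongway}]
We show that each $f\in\Homeo(M)$ has a canonical lift to $\coprod X_i$.

\noindent{\bf Case 1}: $\partial P_i\ne\emptyset$. Two components of $\partial\widetilde M$ lie in the same piece if and only if no compact subset of $X$ separates them. Indeed, different pieces are separated by a sphere. On the other hand, a piece containing a component of $\partial\widetilde M$ meets $X$ in $\bR^3$ minus a locally finite family of open balls, and this space has one end. So the partition of the components of $\partial\widetilde M$ by pieces is preserved by every homeomorphism of $\widetilde M$.

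Let $\cF_i$ be the class of this partition belonging to the piece that covers $P_i^\circ\subset N_i$. Its stabilizer in $\pi_1M$ is $H_i$. Suppose $f$ sends a component of $\partial P_i$ into $\partial P_j$. Some lift $\tilde f$ sends a member of $\cF_i$ to a member of $\cF_j$. It then sends $\cF_i$ to $\cF_j$ and conjugates $H_i$ to $H_j$. So $f$ lifts to a homeomorphism $N_i\to N_j$ taking $\partial P_i$ to $\partial P_j$. This lift is unique, because it must agree with $f$ on $\partial P_i$.

\noindent{\bf Case 2}: $P_i$ is closed. Then $H_i$ is nontrivial and freely indecomposable, and $H_3(H_i;\bZ)\ne0$ since $P_i$ is spherical or aspherical. The summands with boundary and the copies of $S^1\times S^2$ have groups of cohomological dimension at most $2$. So the $H_i$ with $P_i$ closed are exactly the factors with nonzero $H_3$ in a Grushko decomposition of $\pi_1M$. By the Kurosh subgroup theorem, $f$ permutes their conjugacy classes, and so it lifts to a homeomorphism $N_i\to N_j$ for a unique $j$ with $P_j$ closed. The lift is unique because a nontrivial free factor is its own normalizer.

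By uniqueness, these lifts define a homomorphism $\Homeo(M)\to\Homeo(\coprod X_i)$. It is continuous: if $f$ is uniformly close to the identity, its canonical lifts are the ones uniformly close to the identity. Lemmas \ref{lem:summand} and \ref{lem:extend} now give $w$.
\end{proof}

The actions on the different summands are linked through the universal cover.

\begin{prop}\label{prop:link}
Let $M$ be reducible with nonempty boundary, and let $G=\Diff_0(M)$ act on each $P_i$ through $w$. Then $G$ fixes the nonempty set $E_i$ pointwise. It also acts on $S^3=X\cup\cE$, fixing $\cE$ pointwise, and
\[
\tau(P_i,z)\cong\tau(S^3,z')\qquad\text{for all $i$, all $z\in E_i$ and all $z'\in\cE$.}
\]
\end{prop}

\begin{proof}
A connected group fixes an invariant totally disconnected set pointwise. So $G$ fixes $E_i$, which is nonempty by Lemma \ref{lem:summand}.

Let $U_i$ be the universal cover of $\Int P_i$, and let $\widetilde E_i\subset U_i$ be the preimage of $E_i$. The inclusion $\Int N_i\subset\Int P_i$ is an isomorphism on $\pi_1$, so $U_i\setminus\widetilde E_i=X$. Now $U_i$ is $S^3$ or $\bR^3$. By Lemma \ref{lem:extend}, $U_i$ or its one-point compactification is identified with $X\cup\cE$.

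The action on $\Int P_i$ has a fixed point, so it lifts to $U_i$ and extends to $X\cup\cE$. On $X$ it is a continuous lift of the action on $\Int M$. Such a lift is unique because $G$ is path connected, so the action on $X\cup\cE$ does not depend on $i$. It preserves $\cE$, and hence fixes it pointwise.

Let $\tilde z\in\widetilde E_i$ lie over $z$. The equivariant local homeomorphisms $P_i\leftarrow U_i\to S^3$ give $\tau(P_i,z)\cong\tau(S^3,\tilde z)$. Lemma \ref{lem:S3} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{The conditions are necessary}
It suffices to treat the universal bundle over $\B G$, where $G=\Diff_0(M)$. Put $V=\tau(S^3,z')$ for some $z'\in\cE$. By Theorem \ref{thm:wrongway}, the part of $\xi$ belonging to $\partial P_i$ is the boundary of the $P_i$-bundle defined by $w$. By Proposition \ref{prop:link}, the action on $P_i$ has an interior fixed point with tangent bundle $V$. Conditions (1)--(4) now follow from Proposition \ref{prop:irreducible}, since a summand with boundary is a ball, a solid torus, or rigid.

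If some summand is rigid or a solid torus, then (5) follows from (4) or (2). Otherwise $\partial M$ consists of $s\ge1$ spheres. Then $\partial\widetilde M$ consists of $s\,|\pi_1M|$ spheres, and these give distinct points of $\cE$. If this number is at least three, Lemma \ref{lem:S3} gives (5). If it is at most two, $M$ is $D^3$, $S^2\times I$ or $\RP^3\setminus\Int D^3$, and the first of these is irreducible.

\subsection{The conditions are sufficient}\label{sec:model}
Number the summands so that the solid tori are $P_1,\dots,P_k$, and write $M=M_0\#(D^2\times S^1)^{\#k}$. Define a subgroup of $\SO(3)$ by
\[
K=\begin{cases}
1&\text{if $M$ has a rigid summand,}\\
\SO(3)&\text{if $M$ is $S^2\times I$ or $\RP^3\setminus\Int D^3$,}\\
\SO(2)&\text{otherwise.}
\end{cases}
\]
We claim that $K$ acts smoothly on $M_0$, in the standard way on each boundary sphere, with $k$ interior fixed points at which the tangent representation is the standard $\bR^3$.

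For $K=1$ there is nothing to prove. For $K=\SO(3)$ we have $k=0$, and we use rotations of $S^2\times I$, or conjugation on $\RP^3=\SO(3)$. For $K=\SO(2)$, the manifold $M_0$ is $S^3$ or a connected sum of balls, lens spaces and copies of $S^1\times S^2$. Each of these has an effective circle action with a one-dimensional fixed set. On a lens space, take $t\cdot[z_1,z_2]=[tz_1,z_2]$. We form the equivariant connected sum at fixed points. These actions are among those classified by Raymond \cite{Ray}.

Now consider the simply connected space
\[
B_M=(S^2)^k\hq K.
\]
It carries the rank $3$ bundle $V$ associated with $K\subset\SO(3)$, and tautological unit sections $v_1,\dots,v_k$. Put $L_i=v_i^\perp$, and let $D(L_i)$ be its disc bundle.

The $M_0$-bundle over $B_M$ defined by the action of $K$ has $k$ disjoint sections, each with normal bundle $V$. The solid torus bundle $D(L_i)\times S^1$ has the section $(0,1)$, with normal bundle $L_i\oplus\bR\cong V$. Form the fibrewise connected sum along these sections, gluing by the orientation reversing map $-1$ of $V$. The result is a smooth $M$-bundle over $B_M$. Since $B_M$ is simply connected, the identification of one fibre with $M$ reduces its structure group to $\Diff_0(M)$. Its boundary $\xi_M$ is the bundle described by (1)--(3).

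Finally, let $\xi$ satisfy (1)--(5). Conditions (4) and (5) reduce the structure group of $V$ to $K$. The isomorphisms in (2) give unit sections $v_i$ with $v_i^\perp\cong L_i$. These data define a map $B\to B_M$ along which $\xi_M$ pulls back to $\xi$. So $\xi$ bounds. \qed

\subsection{The kernel}
We have found maps in both directions between $\BDiff_0(M)$ and $B_M$, commuting up to homotopy with the maps to $\BDiff_0(\partial M)$. Hence, for reducible $M$ and any coefficients,
\begin{equation}\label{eq:kernel}
\ker r^*=\ker\bigl(H^*(\BDiff_0(\partial M))\to H^*(B_M)\bigr).
\end{equation}
For irreducible $M$ the same holds with $B_M=\B A_M$.

The ring $H^*(\BDiff_0(\partial M);\bQ)$ is polynomial. Its generators are a Pontryagin class $q_j$ for each boundary sphere and a basis of $H^1(T;\bQ)$ for each boundary torus $T$. For the $i$-th solid torus summand, let $y_i,x_i$ be the basis dual to the meridian and the longitude, in that order. Let $Q$ be the set of all the $q_j$ and all the $y_i^2$.

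\begin{cor}\label{cor:rational}
For reducible $M$, the ideal $I(M)$ is generated by the $x_i$, the spaces $H^1(T;\bQ)$ of the incompressible boundary tori, and
\begin{itemize}
\item all elements of $Q$, if $M$ has a rigid summand;
\item all differences of elements of $Q$, if it does not.
\end{itemize}
\end{cor}

\begin{proof}
On $B_M$, the class $y_i$ becomes the Euler class $e_i$ of $L_i$, and every element of $Q$ becomes $p_1(V)$. So the listed classes vanish there. By the Leray--Hirsch theorem, $H^*(B_M;\bQ)$ is free over $H^*(\B K;\bQ)$ on the squarefree monomials in the $e_i$. Also $p_1(V)$ generates a polynomial subring when $K\ne1$.

The quotient by the listed classes is spanned by the squarefree monomials in the $y_i$, multiplied in the second case by powers of one element of $Q$. These have linearly independent images.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:torus}]
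A nontrivial circle action on $M$ is nontrivial on $\partial M$, so its boundary orbits are essential. A class in $H^1(\partial M;\bZ)$ that is nonzero on these orbits has no power in $\ker r^*$.

If $M$ is irreducible, $A_M$ is a torus, of dimension $2$ only for the solid torus. In dimensions $2$, $1$ and $0$, the kernel is $0$, $(x)$ and $(x,y)$, respectively.

Let $M$ be reducible. If $\partial M$ is incompressible, then $B_M$ is a point and the kernel is $(x,y)$. If it is compressible, then $k=1$ and $x=x_1$ lies in the kernel. When $K=1$, we have $B_M=S^2$ and $y=y_1$ maps to $e(TS^2)\ne0$, so the kernel is $(x,y^2)$. When $K=\SO(2)$, the circle acts on $M$ and rotates the meridian, so the kernel is exactly $(x)$. By the first paragraph, there is no circle action when the kernel is $(x,y)$ or $(x,y^2)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sphere}]
In the first case, the action of $\SO(2)$ on $S^2$ extends to $M$ by \S\ref{sec:model}, and it detects all powers of $p_1$. In the second case $M$ has a rigid summand, and Theorem \ref{main} shows that the universal boundary bundle is trivial.
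\end{proof}

Integral coefficients also give obstructions for finite groups.

\begin{cor}
Let $\partial M=T^2$, and let $F$ be a finite group of translations whose action extends to a homomorphism $F\to\Homeo_0(M)$. If $M$ is not a solid torus, $F$ is cyclic. If $M$ has no nontrivial circle action, $F$ is trivial.
\end{cor}

\begin{proof}
Regard $x,y$ as characters of $T^2$. They pull back to their restrictions in $H^2(F;\bZ)=\mathrm{Hom}(F,S^1)$. If $x\in\ker r^*$, then $F$ lies in the circle $\ker x$, so it is cyclic and $y^2$ generates $H^4(F;\bZ)\cong\bZ/|F|$. Now apply Corollary \ref{cor:torus}.
\end{proof}

\section{Extensions that need not be isotopic to the identity}

To prove Theorem \ref{thm:nilpotent}, we cover $\B\cG(M)$ by finitely many open sets on which the classes of $I(M)$ are nilpotent. The covering comes from the following result.

Let $\widehat M$ be $M$ with its boundary spheres capped off. A \emph{separating system} is a finite, possibly empty, union $\Sigma\subset\Int M$ of disjoint spheres such that no sphere bounds a ball in $\widehat M$, no two are parallel, and the components of $M$ cut along $\Sigma$ become irreducible after capping off. These systems form a poset under inclusion, topologized as a space of submanifolds. Let $\cS_p$ be the space of chains $\Sigma_0\subsetneq\dots\subsetneq\Sigma_p$.

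\begin{thm}[Boyd--Bregman--Steinebrunner \cite{BBS1}]\label{thm:BBS}
If $M\not\cong S^1\times S^2$, then $\|\cS_\bullet\|$ is weakly contractible.
\end{thm}

Degenerate chains form a union of components of the full nerve, so omitting them does not change the weak homotopy type. By Kneser's finiteness theorem, the number of spheres in a system is bounded by some $D$. In particular $\cS_p=\emptyset$ for $p>D$.

\begin{lem}\label{lem:cd}
There is an integer $d$ such that $\cd_\bQ\pi_0\Diff(M,\Sigma)\le d$ for all separating systems $\Sigma$, where $\Diff(M,\Sigma)$ is the setwise stabilizer.
\end{lem}

\begin{proof}
Rational cohomological dimension is monotone under taking subgroups and subadditive in extensions. It is unchanged by passing to a subgroup of finite index or dividing by a finite normal subgroup.

Pass to the finite index subgroup of $\Diff(M,\Sigma)$ that preserves the orientation of $M$, each sphere, and each of its sides. Its group of components maps to $\prod_R\pi_0\Diff(R)$, where $R$ runs over the components of $M$ cut along $\Sigma$. The kernel is finite. Indeed, the source and the image are both quotients of $\pi_0\Diff(M\text{ rel }\Sigma)$ by images of fundamental groups of products of copies of $\SO(3)$.

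The number of components $R$ is bounded, and only finitely many diffeomorphism types occur. So it is enough to show that each $\pi_0\Diff(R)$ has finite $\cd_\bQ$. Let $P=\widehat R$, with $m$ capping balls, and let $\pi=\pi_1P$. Up to finite index, $\pi_0\Diff(R)$ is the mapping class group of $P$ with $m$ marked points. Evaluation at these points makes it an extension of a subgroup of $\pi_0\Diff(P)$ by $\pi^m/Z$. Here $Z$ is the image of $\pi_1A_P$ in $\pi$, embedded diagonally.

For $m\geq1$, the group $\pi^m/Z$ is an extension of $\pi/Z$ by $\pi^{m-1}$. The group $\pi$ is finite or has cohomological dimension at most $3$. By Theorem \ref{thm:known}(1), $\pi/Z$ is finite, equal to $\pi$, or the fundamental group of the compact orbifold $P/A_P$ of dimension at most $2$. All these groups have finite $\cd_\bQ$, and so does $\pi_0\Diff(P)$ by Theorem \ref{thm:known}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nilpotent}]
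Write $\cG=\cG(M)$ and $I=I(M)$. The group $\cG$ is a union of components of $\Diff(M)$. By isotopy extension, $\cS_0\hq\cG$ is weakly equivalent to a disjoint union of spaces $\B\cG_\Sigma$, where $\cG_\Sigma=\cG\cap\Diff(M,\Sigma)$.

The identity component $\cG_\Sigma^0$ lies in $\Diff_0(M)$, so $I$ vanishes on $\B\cG^0_\Sigma$. Thus $I$ has positive filtration in the Serre spectral sequence of
\[
\B\cG_\Sigma^0\to\B\cG_\Sigma\to\B\pi_0\cG_\Sigma.
\]
By Lemma \ref{lem:cd}, this spectral sequence is concentrated in the columns $0,\dots,d$. It is multiplicative, so $I^{d+1}$ vanishes on $\B\cG_\Sigma$, and hence on $\cS_0\hq\cG$. Using a vertex map, it also vanishes on every $\cS_p\hq\cG$.

By Theorem \ref{thm:BBS}, $\B\cG\simeq\|\cS_\bullet\hq\cG\|$. The open stars of barycentres cover this realization by $D+1$ open sets, the $p$-th of which deformation retracts to $\cS_p\hq\cG$. A product of $D+1$ classes, each vanishing on all these sets, is zero. Therefore
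\[
I^{(d+1)(D+1)}\subset J(M).
\]

For the second statement, a class that is nilpotent on $\B\cG$ vanishes under every circle action, because $H^*(\B S^1;\bQ)$ has no nonzero nilpotents. Conversely, let $u$ have positive degree and vanish under every circle action. By the first statement and \eqref{eq:kernel}, it suffices to show that $u$ is nilpotent on $B_M$.

If $M$ is irreducible or $K=\SO(3)$, then $B_M$ is the classifying space of a compact connected group acting on $M$. Its rational cohomology is detected on circle subgroups, so $u$ vanishes there. If $K=1$, then $B_M$ is finite dimensional. If $K=\SO(2)$, then $H^*(B_M;\bQ)$ is free over $H^*(\B K;\bQ)$. By the localization theorem, it is detected at the $2^k$ fixed points of $K$ on $(S^2)^k$. At each of these the construction of \S\ref{sec:model} is an equivariant connected sum, so it comes from a circle action on $M$. Again $u$ vanishes on $B_M$.
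\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:independent}]
An extension takes values in the group of homeomorphisms of $M$ whose boundary restriction lies in $\Homeo_0(T^2)$. This group is weakly equivalent to $\cG(M)$, so $\rho^*$ kills $J(M)$. If $M$ is not a solid torus, then $x^\nu\in J(M)$ by Corollary \ref{cor:torus} and Theorem \ref{thm:nilpotent}. This contradicts injectivity.
\end{proof}

\begin{rem}\label{rem:exponent}
Let $S$ be a surface of genus $h$ with one boundary component, and let $M=S\times S^1$. Then $I(M)=(x)$, and $\cG(M)$ contains $\Diff^+(S)\times\SO(2)$. The class $x$ pulls back to the Euler class $e$ of the boundary circle bundle over $\BDiff^+(S)$, and $y$ pulls back to the generator for $\B\SO(2)$. For fixed $m$ and large $h$ we have $e^m\ne0$, by the nonvanishing of the Miller--Morita--Mumford classes \cite{Miller,Morita}. So $J(M)$ is zero in degrees at most $2m$. Thus $\nu$ is unbounded, and the degree $2$ theorem of \cite{MN1} fails for $\cG(M)$.
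\end{rem}

\section{A dynamical obstruction on the solid torus}

There is no cohomological obstruction on the solid torus. As in \cite{Ghys,MN1,MN2}, we let a centralizer act on the fixed set of a periodic element. Those arguments go on to take derivatives along the fixed set. We use instead that a Klein four-group has no faithful orientation preserving action on a circle.

Let $T^2=\bR^2/\bZ^2$, and let $t$ be one of its three translations of order $2$. The torus $T'=T^2/\langle t\rangle$ has its own group $F\cong(\bZ/2)^2$ of translations of order at most $2$. The group $\Diff_0(T')$ is simple and nonabelian \cite{Thurston}. So, by adjoining finitely many elements to $F$, we find a finitely generated group $\Lambda\subset\Diff_0(T')$ such that
\begin{enumerate}[label=(\alph*)]
\item $F\subset[\Lambda,\Lambda]$;
\item the normal closure in $\Lambda$ of each nontrivial element of $F$ contains $F$.
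\end{enumerate}
Let $\Lambda_t$ be the group of all lifts to $T^2$ of elements of $\Lambda$. Lifting isotopies shows that $\Lambda_t\subset\Diff_0(T^2)$. It is a central extension of $\Lambda$ by $\langle t\rangle$, so it is finitely generated. It contains all three translations of order $2$.

\begin{prop}\label{prop:solid}
Let $W$ be a solid torus with boundary $T^2$ and meridian $\mu\in\bZ^2$, and let $t$ be translation by $\mu/2$. Then the action of $\Lambda_t$ does not extend to an action by homeomorphisms on $W$.
\end{prop}

\begin{proof}
Suppose $\phi$ is an extension, and let $t'$ be a translation of order $2$. We claim that $\phi(t')$ has a fixed point if and only if $t'=t$.

The universal cover $\widetilde W$ is contractible, so by Smith theory \cite{Smith} any involution of it has a fixed point. Hence $\phi(t')$ has a fixed point if and only if it lifts to an involution. The square of a lift is a deck transformation, so this can be tested on $\partial\widetilde W=\bR^2/\bZ\mu$. There the lifts are the translations covering $t'$, and the only translation of order $2$ is by $\mu/2$. This proves the claim.

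Following \cite{MN2}, glue on a second solid torus to obtain $S^3$. The translation $t$ extends freely over the second solid torus, so we get an orientation preserving involution of $S^3$ with the same nonempty fixed set $C$ as $\phi(t)$. By Smith theory, $C$ is a topological circle.

Since $t$ is central, $\Lambda=\Lambda_t/\langle t\rangle$ acts on $C$. By (a), $F$ preserves the orientation of $C$. Finite subgroups of $\Homeo^+(S^1)$ are cyclic, so some nontrivial element of $F$ acts trivially. By (b), all of $F$ acts trivially. Then $\phi(t')$ fixes $C$ for all three translations $t'$, contradicting the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fg}]
Let $G'\subset\Diff_0(S^1)$ be the smooth realization of Thompson's group $T$ given by Ghys and Sergiescu \cite{GS}. It is finitely generated, and all powers of its Euler class are rationally nonzero. Let $\Gamma$ be generated by $G'\times G'$ and the three groups $\Lambda_t$.

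The product action of $G'\times G'$ satisfies the hypothesis of Corollary \ref{cor:independent}. So if $\Gamma$ extends to $M$, then $M$ is a solid torus; this step is also in \cite{MN2}. Whatever the meridian of $M$ is, Proposition \ref{prop:solid} shows that one of the $\Lambda_t$ does not extend.
\end{proof}

\end{document}
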